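\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathcal I}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Two groups of non-intersecting Brownian motions and the
Painlev\'e~II equation: a proof by Hermite expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delvaux and Kuijlaars proved that non-intersecting Brownian motions with two
starting and two ending points split into two semicircles when the endpoints
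are at large or critical separation. They also proved that, in the critical
case, the recurrence coefficients of the associated multiple Hermite
polynomials are governed by the Hastings-McLeod solution of Painlev\'e~II. We
give a short proof of both results, with the same error terms and without
Riemann-Hilbert analysis. In suitable Hermite bases the moment matrix has
identity blocks on its diagonal, and its off-diagonal block does not depend on
time. One scalar contour integral shows that this block is either
exponentially small or a discretization of the Airy operator. Both results
then follow by block inversion. The proof includes the critical time.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Non-intersecting Brownian motion}

Fix $a_1>a_2$ and $b_1>b_2$, and put $a=a_1-a_2$, $b=b_1-b_2$. Take
$n=n_1+n_2$ Brownian bridges on the time interval $[0,1]$, with variance
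parameter $1/N$, of which $n_k$ run from $a_k$ to $b_k$ ($k=1,2$), and
condition them not to meet. We call $T=n/N$ the temperature, and we assume
\[
 n_k/n=p_k^*+O(1/n),\qquad p_k^*\in(0,1),\qquad k=1,2 .
\]

Throughout, $t\in(0,1)$ is fixed. Let
\[
 w_{1,k}(x)=e^{-\frac{N}{2t}(x^2-2a_kx)},\qquad
 w_{2,k}(x)=e^{-\frac{N}{2(1-t)}(x^2-2b_kx)},
\]
and let $V$ and $W$ be the spans of the functions $x^iw_{1,k}$ and
$x^iw_{2,k}$, respectively, where $k=1,2$ and $0\le i<n_k$. By the
Karlin-McGregor formula \cite{KMcG,DaK}, the positions at time $t$ form a
determinantal point process with kernel
\begin{equation}\label{kernel}
 K_n(x,y)=\sum_{\nu,\nu'} g_{\nu}(y)\,(G^{-1})_{\nu\nu'}\,f_{\nu'}(x),
 \qquad G_{\nu\nu'}=\int_\R f_\nu g_{\nu'}\,dx .
\end{equation}
Here $(f_\nu)$ and $(g_\nu)$ are arbitrary bases of $V$ and $W$, and $G$ is
the moment matrix. The mean density of the particles is $\frac1nK_n(x,x)$.

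\subsection{Large and critical separation: decoupling}

Define
\[
 S=\sqrt{p_1^*}+\sqrt{p_2^*},\qquad T_\crit=\frac{ab}{S^2},\qquad
 t_\crit=\frac{a}{a+b}.
\]
We work in one of two regimes.
\begin{itemize}
\item[(L)] \emph{Large separation}: $T<T_\crit$ is fixed.
\item[(C)] \emph{Critical separation}: $T=T_\crit(1+Ln^{-2/3})$ with
$L\in\R$ fixed. The choice $L=0$ is the fixed temperature $T_\crit$.
\end{itemize}
Let $T^*$ be the limit of $T$. For $k=1,2$ put
\[
 \mu_k=(1-t)a_k+tb_k,\qquad
 [\alpha_k^*,\beta_k^*]=\Bigl[\mu_k-2\sqrt{p_k^*T^*t(1-t)},\
 \mu_k+2\sqrt{p_k^*T^*t(1-t)}\Bigr].
\]
Let $\rho_k$ be the semicircle density of mass $p_k^*$ on this interval,
\[
 \rho_k(x)=\frac{\sqrt{(\beta_k^*-x)(x-\alpha_k^*)}}{2\pi T^*t(1-t)},
 \qquad x\in[\alpha_k^*,\beta_k^*],
\]
extended by zero. By the inequality of the arithmetic and geometric means,
$\beta_2^*\le\alpha_1^*$, with equality only if $T^*=T_\crit$ and $t=t_\crit$.

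\begin{theorem}[Decoupling]\label{thm:density}
In both regimes, and for every $t\in(0,1)$,
\[
 \lim_{n\to\infty}\frac1nK_n(x,x)=\rho_1(x)+\rho_2(x),
\]
uniformly for $x\in\R$ and in $L^1(\R)$. In particular, the expected fraction
of particles outside $[\alpha_1^*,\beta_1^*]\cup[\alpha_2^*,\beta_2^*]$ tends
to zero.
\end{theorem}

This contains the first main result of Delvaux and Kuijlaars
\cite[Theorem~1.3]{DK}, where the time $t_\crit$ is excluded in the critical
case.

\subsection{Multiple Hermite polynomials}

We write $\ii$ for the imaginary unit. The multiple Hermite polynomials
$P_{i,k}$ of mixed type are the components of four functions
$Q_i=P_{i,1}w_{1,1}+P_{i,2}w_{1,2}$, $i=1,\dots,4$. These are determined by
\begin{align}
 Q_k&\in x^{n_k}w_{1,k}+V, &\int_\R Q_k\,x^jw_{2,l}\,dx&=0,\label{typeII}\\
 Q_{2+k}&\in V, &\int_\R Q_{2+k}\,x^jw_{2,l}\,dx&=-2\pi\ii\,
 \delta_{kl}\,\delta_{j,n_l-1},\label{typeI}
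\end{align}
for $k,l=1,2$ and $0\le j<n_l$. The $4\times4$ matrix with entries
\[
 Y_{i,k}(z)=P_{i,k}(z),\qquad
 Y_{i,2+l}(z)=\frac1{2\pi\ii}\int_\R\frac{Q_i(x)w_{2,l}(x)}{x-z}\,dx
\]
is the solution of the Riemann-Hilbert problem of Daems and Kuijlaars
\cite{DaK}. The numbers $c_{i,j}$ are defined in \cite{DK} by the expansion
\[
 Y(z)=\bigl(I+z^{-1}(c_{i,j})_{i,j=1}^4+O(z^{-2})\bigr)
 \diag(z^{n_1},z^{n_2},z^{-n_1},z^{-n_2}),\qquad z\to\infty .
\]
Written out, the off-diagonal ones are
\begin{equation}\label{defc}
\begin{aligned}
 c_{i,k}&=\text{the coefficient of $x^{n_k-1}$ in $P_{i,k}$}, && i\ne k,\\
 c_{i,2+l}&=-\frac1{2\pi\ii}\int_\R Q_i\,x^{n_l}w_{2,l}\,dx, && i\ne2+l .
\end{aligned}
\end{equation}
The polynomials satisfy five-term recurrence relations. Their off-diagonal
coefficients are the products $c_{i,j}c_{j,i}$, and their diagonal
coefficients are $(1-t)a_k+tb_l-c_{k,k'}c_{k',2+l}/c_{k,2+l}$ with
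$\{k,k'\}=\{1,2\}$; see \cite[Proposition~1.7]{DK}. This explains the names
below, but we use only \eqref{typeII}--\eqref{defc}.

\subsection{Painlev\'e II asymptotics of the recurrence coefficients}

Let $q$ be the Hastings-McLeod solution, that is, the solution of
$q''=sq+2q^3$ with $q(s)\sim\Ai(s)$ as $s\to+\infty$. In regime (C) put
\begin{equation}\label{defKs}
 K=(p_1^*p_2^*)^{1/6}S^{-4/3},\qquad s=-KS^2L .
\end{equation}
For the next two theorems we normalize $T_\crit=1$, as in \cite{DK}, so that
$ab=S^2$ and $T=1+Ln^{-2/3}$.

\begin{theorem}[Off-diagonal recurrence coefficients]\label{thm:off}
In regime {\rm(C)} with $T_\crit=1$, and for every $t\in(0,1)$,
\begin{align*}
 c_{1,2}c_{2,1}&=-K^2t^2b^2q^2(s)\,n^{-2/3}+O(n^{-1}),\\
 c_{1,4}c_{4,1}&=K^2t(1-t)\,ab\,q^2(s)\,n^{-2/3}+O(n^{-1}).
\end{align*}
The other four products are given by the exact identities
\begin{gather}
 c_{2,3}c_{3,2}=c_{1,4}c_{4,1},\qquad
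 t^2b^2c_{3,4}c_{4,3}=(1-t)^2a^2c_{1,2}c_{2,1},\label{rel1}\\
 c_{k,3}c_{3,k}+c_{k,4}c_{4,k}=t(1-t)\,n_k/N,\qquad k=1,2.\label{rel2}
\end{gather}
\end{theorem}

\begin{theorem}[Diagonal recurrence coefficients]\label{thm:diag}
Under the same assumptions,
\begin{align*}
 \frac{c_{1,2}c_{2,3}}{c_{1,3}}
 &=-K^2q^2(s)\,tb\sqrt{ab/p_1^*}\;n^{-2/3}+O(n^{-1}),\\
 \frac{c_{1,2}c_{2,4}}{c_{1,4}}&=-t\sqrt{p_2^*b/a}+O(n^{-1/3}),\\
 \frac{c_{2,1}c_{1,3}}{c_{2,3}}&=t\sqrt{p_1^*b/a}+O(n^{-1/3}),\\
 \frac{c_{2,1}c_{1,4}}{c_{2,4}}
 &=K^2q^2(s)\,tb\sqrt{ab/p_2^*}\;n^{-2/3}+O(n^{-1}).
\end{align*}
\end{theorem}

For $t\ne t_\crit$ these are Theorems 1.9 and 1.12 of \cite{DK}, which form
the second main result of that paper.

\subsection{Method and relation to earlier work}

The proof in \cite{DK} is a steepest descent analysis of the $4\times4$ matrix
$Y$. It involves a global opening of lenses, four Airy parametrices and a
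Painlev\'e~II parametrix. The critical time, where the two groups touch at a
tacnode, was treated by Delvaux, Kuijlaars and Zhang \cite{DKZ} with a new
$4\times4$ model problem. They found the same formulas for the recurrence
coefficients there. So the contribution of the present paper is the proof.

We invert the moment matrix in \eqref{kernel} directly. Each group gets its
own basis of Hermite functions, tilted by an exponential factor. This makes
\[
 G=\begin{pmatrix}I&B\\B^T&I\end{pmatrix},
\]
with a matrix $B$ that depends only on $n_1$, $n_2$ and $Nab$. The only
asymptotic analysis is that of the entries of $B$. Theorem~\ref{thm:density}
then comes from the Schur complement formula. Theorems~\ref{thm:off} and
\ref{thm:diag} come from a Riemann sum for the Airy resolvent formula for
$q(s)$.

Several ingredients have precedents. Adler, van Moerbeke and Vanderstichelen
\cite[Appendix~A]{AvMVd} use Hermite polynomials and a Schur complement to
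study the determinant of this moment matrix. Adler, van Moerbeke and Vanhaecke
\cite{AvMV} express the entries of $Y$ through moment determinants. Hermite
expansions play a similar role for a single group below a barrier
\cite{NR,FV2}. Up to signs, the entries of $B$ are the Laguerre matrix elements
of the displacement operator of quantum optics \cite{CG}.

The closest approach is that of Johansson \cite{Joh} and Ferrari and Vet\H o
\cite{FV}; see also \cite{AFvM,AJvM}. They write the kernel as a sum of
one-group kernels and resolvent corrections, and take its limit at the tacnode.
Their finite $n$ formula is derived through Schur polynomials, Toeplitz
determinants, the Geronimo-Case/Borodin-Okounkov identity and a confluent
limit. Our formula \eqref{schur} is an elementary substitute. The integral
\eqref{contour} is of the type analyzed in \cite{FV}. Delvaux \cite{Del}
identified the Airy resolvent formulas with the Riemann-Hilbert ones in the
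limit. The identities \eqref{rel1}--\eqref{rel2} are due to \cite{DK} and are
reproved here.

Apart from the description of the model given above, we quote only the
classical facts listed in Section~\ref{sec:facts}. None of them concerns two
groups of paths.

\subsection{Outline of the paper}

Section~\ref{sec:moment} computes the moment matrix, and
Section~\ref{sec:asymptotics} gives its asymptotics.
Theorem~\ref{thm:density} is proved in Section~\ref{sec:density}, and
Theorems~\ref{thm:off} and \ref{thm:diag} in Section~\ref{sec:recurrence}.
The letters $c,C$ denote positive constants that may depend on the fixed
parameters but not on $n$, $x$ or the indices. Vector norms are Euclidean and
matrix norms are operator norms.

\section{The moment matrix in Hermite bases}\label{sec:moment}

\subsection{Classical facts}\label{sec:facts}

The Hermite functions $H_0,H_1,\dots$, defined by
\begin{equation}\label{genH}
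 \sum_{i\ge0}H_i(\xi)\frac{u^i}{\sqrt{i!}}
 =(2\pi)^{-1/4}e^{-\xi^2/4+u\xi-u^2/2},
\end{equation}
form an orthonormal basis of $L^2(\R)$. They satisfy \cite{AW,Muck}
\begin{equation}\label{boundH}
 H_i(\xi)^2\le C\bigl((i+1)^{1/3}+|\xi^2-4i|\bigr)^{-1/2}\le C,
 \qquad \xi\in\R,\ i\ge0 .
\end{equation}
We use Wigner's law for the GUE in the form
\begin{equation}\label{wigner}
 \varrho_m(y):=\frac1{\sqrt m}\sum_{i<m}H_i(\sqrt m\,y)^2\ \longrightarrow\
 \frac1{2\pi}\sqrt{(4-y^2)_+}\qquad\text{uniformly on }\R .
\end{equation}
Weak convergence is the usual statement \cite{Mehta}, and it implies uniform
convergence. Indeed,
$\varrho_m'(y)=-\sqrt m\,(H_{m-1}H_m)(\sqrt m\,y)$ is bounded by
$C|y^2-4|^{-1/2}$ because of \eqref{boundH}, so the probability densities
$\varrho_m$ are uniformly equicontinuous on $\R$.

For $s\in\R$ let $A$ be the operator on $L^2(0,\infty)$ with kernel
$\Ai(s+x+y)$, and let $f(x)=\Ai(s+x)$. Thus $A^2$ is the Airy kernel operator
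on $(s,\infty)$, shifted to $(0,\infty)$. By Hastings and McLeod \cite{HM} and
Tracy and Widom \cite{TW}, we have $\|A\|<1$, $q(s)>0$, and
$q(s)=((I-A^2)^{-1}f)(0)$. Since $(Ag)(0)=\langle f,g\rangle$, the last
formula reads
\begin{equation}\label{TW}
 q(s)=\Ai(s)+\langle f,A(I-A^2)^{-1}f\rangle .
\end{equation}

\subsection{Tilted Hermite functions}

Put
\[
 \theta=\sqrt{\frac{t(1-t)}N},\qquad r=\sqrt{Nab},\qquad
 e^{\tau}=\sqrt{\frac{(1-t)a}{tb}},\qquad \eta=\frac r2\sinh\tau .
\]
Then $re^\tau=(1-t)a/\theta$ and $re^{-\tau}=tb/\theta$. The number $\tau$
does not depend on $n$, and it vanishes exactly when $t=t_\crit$. We give each
group a coordinate that increases towards the other group:
\[
 \xi_1=\frac{\mu_1-x}\theta,\qquad \xi_2=\frac{x-\mu_2}\theta,\qquad
 \xi_1+\xi_2=2r\cosh\tau .
\]
For $k=1,2$ and $i\ge0$ define
\begin{equation}\label{basis}
 \phi_{k,i}(x)=\theta^{-1/2}e^{i\tau-\eta\xi_k}H_i(\xi_k),\qquad
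 \psi_{k,i}(x)=\theta^{-1/2}e^{-i\tau+\eta\xi_k}H_i(\xi_k).
\end{equation}
(Here $i$ is the degree, and all these functions are real.)

\begin{lemma}[Moments]\label{lem:moments}
\begin{enumerate}
\item[\rm(a)] There is a positive function $\gamma$ such that
$\phi_{k,i}/(\gamma w_{1,k})$ and $\gamma\psi_{k,i}/w_{2,k}$ are polynomials
of exact degree $i$, for all $k$ and $i$.
\item[\rm(b)] We have $\int\phi_{k,i}\psi_{k,j}\,dx=\delta_{ij}$ and
$\int\phi_{1,i}\psi_{2,j}\,dx=\int\psi_{1,i}\phi_{2,j}\,dx=B_{ij}$, where
\begin{equation}\label{genB}
 \sum_{i,j\ge0}B_{ij}\frac{u^iv^j}{\sqrt{i!\,j!}}=e^{-r^2/2+ru+rv-uv}.
\end{equation}
\item[\rm(c)] The infinite matrix $(B_{ij})_{i,j\ge0}$ is orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to treat $i=0$. Write $\propto$ for equality up to a positive
constant factor. Then
\begin{align*}
 \phi_{1,0}/\phi_{2,0}&=e^{(\xi_2-\xi_1)re^{\tau}/2}
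 \propto e^{Nax/t}=w_{1,1}/w_{1,2},\\
 \psi_{1,0}/\psi_{2,0}&=e^{(\xi_2-\xi_1)re^{-\tau}/2}
 \propto e^{Nbx/(1-t)}=w_{2,1}/w_{2,2},
\end{align*}
and $\phi_{1,0}\psi_{1,0}\propto e^{-\xi_1^2/2}\propto w_{1,1}w_{2,1}$. So we
may take $\gamma=\phi_{1,0}/w_{1,1}$.

(b) The first identity is the orthonormality of the $H_i$. For the second, put
$\tilde u=e^\tau u$, $\tilde v=e^{-\tau}v$, $m=r\cosh\tau$, and substitute
$\xi_1=m+y$, $\xi_2=m-y$. By \eqref{genH}, the generating function of the
integrals $\int\phi_{1,i}\psi_{2,j}\,dx$ is
\begin{multline*}
 e^{-m^2/2+m(\tilde u+\tilde v)-(\tilde u^2+\tilde v^2)/2}
 \int_\R e^{-y^2/2+(\tilde u-\tilde v-2\eta)y}\frac{dy}{\sqrt{2\pi}}\\
 =e^{-(m^2-4\eta^2)/2+(m-2\eta)\tilde u+(m+2\eta)\tilde v-\tilde u\tilde v}.
\end{multline*}
Since $m\pm2\eta=re^{\pm\tau}$, this is \eqref{genB}. The result does not
involve $\tau$, and interchanging $\phi$ and $\psi$ amounts to replacing
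$\tau$ by $-\tau$.

(c) As $B_{ij}$ depends only on $r$, we may take $\tau=0$. Then the $B_{ij}$
are the inner products between two orthonormal bases of $L^2(\R)$.
\end{proof}

We call a pair $\nu=(k,i)$ a label, and put $\II=\{(k,i):0\le i<n_k\}$. By
part (a), the functions $\phi_\nu/\gamma$ and $\gamma\psi_\nu$ with
$\nu\in\II$ are bases of $V$ and $W$. The factor $\gamma$ cancels in the
moments and in $K_n(x,x)$. From now on $B$ denotes the finite matrix
$(B_{ij})_{i<n_1,\,j<n_2}$, so that
\[
 G=\begin{pmatrix}I&B\\B^T&I\end{pmatrix}.
\]
For $\tau=0$ this is the Gram matrix of linearly independent functions. Hence
$G$ is positive definite for every $t$, and $\|B\|<1$. Block inversion gives
\begin{equation}\label{Ginv}
 G^{-1}=\begin{pmatrix}I&0\\0&0\end{pmatrix}
 +\begin{pmatrix}-B\\I\end{pmatrix}(I-B^TB)^{-1}
 \begin{pmatrix}-B^T&I\end{pmatrix}.
\end{equation}

For arbitrary labels write
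$\int\phi_\sigma\psi_{\sigma'}\,dx=\delta_{\sigma\sigma'}+M_{\sigma\sigma'}$.
Thus $M_{(1,i),(2,j)}=M_{(2,j),(1,i)}=B_{ij}$, and the other entries of $M$
vanish. Define the symmetric array
\begin{equation}\label{defR}
 R_{\sigma\sigma'}=M_{\sigma\sigma'}
 -\sum_{\nu,\nu'\in\II}M_{\sigma\nu}(G^{-1})_{\nu\nu'}M_{\nu'\sigma'} .
\end{equation}
We will see in Section~\ref{sec:recurrence} that the recurrence coefficients
are read off from $R$ at the four labels
\[
 k^-=(k,n_k-1),\qquad k^+=(k,n_k),\qquad k=1,2 .
\]

\section{Asymptotics of the moment matrix}\label{sec:asymptotics}

\subsection{A contour integral}

Let $\chi_m(u)=u^me^{-u^2/2}/\sqrt{m!}$. The coefficient of $v^j/\sqrt{j!}$ in
\eqref{genB} is $e^{u^2/2}\chi_j(r-u)$. Hence $B_{ij}$ is a mean value over
any circle $|u|=\rho$:
\begin{equation}\label{contour}
 B_{ij}=\frac1{2\pi\ii}\oint\Phi(u)\frac{du}u,\qquad
 \Phi(u)=\frac{\chi_j(r-u)}{\chi_i(u)} .
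\end{equation}
On the circle, $\log|\Phi|$ equals
$r\Re u+\frac j2\log(r^2+\rho^2-2r\Re u)$ plus a constant. Its derivative with
respect to $\Re u$ is $r(1-j/|r-u|^2)$. Therefore
\begin{equation}\label{monotone}
 \text{if $r-\rho\ge\sqrt j$, then $|\Phi|$ is a non-decreasing function of
 $\Re u$ on $|u|=\rho$.}
\end{equation}
In the rest of this section we write $\Delta=r-\sqrt i-\sqrt j$.

\begin{lemma}[Gaussian bound]\label{lem:gauss}
If $\Delta\ge0$, then $|B_{ij}|\le2(i+1)^{1/4}e^{-\Delta^2/2}$.
\end{lemma}

\begin{proof}
The function $\log\chi_j$ has its maximum on $[0,\infty)$ at $\sqrt j$, and
its second derivative is at most $-1$. Also
$\chi_j(\sqrt j)^2=j^je^{-j}/j!\le1$. So
$\chi_j(\sqrt j+\Delta)\le e^{-\Delta^2/2}$. This settles the case $i=0$,
since $B_{0j}=\chi_j(r)$. For $i\ge1$ take $\rho=\sqrt i$. Then
\eqref{monotone} gives $|B_{ij}|\le\chi_j(\sqrt j+\Delta)/\chi_i(\sqrt i)$,
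and $\chi_i(\sqrt i)^2\ge1/(e\sqrt i)$ by Stirling's inequality.
\end{proof}

\subsection{Critical separation: the Airy function}

Assume regime (C), and introduce the scales
\[
 \omega=\bigl(n_1^{-1/2}+n_2^{-1/2}\bigr)^{-1/3},\qquad
 h_k=\frac{\omega}{\sqrt{n_k}},\qquad h=\sqrt{h_1h_2}.
\]
Then $\omega=KSn^{1/6}(1+O(1/n))$, while $h_1,h_2,h$ are of exact order
$n^{-1/3}$. Since $r^2=nS^2/(1+Ln^{-2/3})$, we have
$r-\sqrt{n_1}-\sqrt{n_2}=-\frac12LSn^{-1/6}+O(n^{-1/2})$. By \eqref{defKs},
\begin{equation}\label{sorigin}
 2\omega\,(r-\sqrt{n_1}-\sqrt{n_2})=s+O(n^{-1/3}).
\end{equation}

\begin{lemma}[Airy approximation]\label{lem:airy}
In regime {\rm(C)}, uniformly for $0\le i\le n_1$ and $0\le j\le n_2$,
\[
 B_{ij}=h\Ai(X)+O\bigl(n^{-2/3}(1+|X|)^{-3}\bigr),\qquad
 X=s+h_1(n_1-i)+h_2(n_2-j).
\]
\end{lemma}

\begin{proof}
Note that $s\le X\le Cn^{2/3}$. By \eqref{sorigin},
\begin{equation}\label{DeltaX}
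 2\omega\Delta=s+h_1(n_1-i)\frac{2\sqrt{n_1}}{\sqrt{n_1}+\sqrt i}
 +h_2(n_2-j)\frac{2\sqrt{n_2}}{\sqrt{n_2}+\sqrt j}+O(n^{-1/3}).
\end{equation}
Both fractions are at least $1$. If $X>n^{1/5}$, then $\Delta\ge cn^{1/30}$.
By Lemma~\ref{lem:gauss}, both $B_{ij}$ and $\Ai(X)$ are then smaller than any
power of $1/n$, and the claim follows.

Now let $X\le n^{1/5}$. Then $i/n_1$ and $j/n_2$ are $1+O(n^{-1/3})$, so
\eqref{DeltaX} gives
\begin{equation}\label{DeltaX2}
 2\omega\Delta=X+O\bigl(n^{-1/3}(1+|X|)\bigr),\qquad
 \Delta=O\bigl(n^{-1/6}(1+|X|)\bigr).
\end{equation}
In \eqref{contour} we take the circle
\[
 u=\sqrt i\,e^{-\omega z/\sqrt i},\qquad z=1+\ii y,\qquad
 |y|\le\pi\sqrt i/\omega ,
\]
so that $B_{ij}=\frac{\omega}{\sqrt i}\cdot\frac1{2\pi}\int\Phi\,dy$. Its
radius $\rho$ satisfies $r-\rho=\sqrt j+\Delta+\omega(1+o(1))$. This exceeds
$\sqrt j$ for large $n$, because $\Delta\ge-Cn^{-1/6}$. So \eqref{monotone}
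applies.

On the arc $|y|\le n^{1/30}$ put
$\zeta=\sqrt i-u=\omega\bigl(z+O(n^{-1/3}|z|^2)\bigr)$. Then
$\zeta=O(n^{1/5})$ and $\Delta=O(|\zeta|)$. The formulas of Stirling and Taylor
give, for $|v|\le\sqrt m/2$,
\[
 \chi_m(\sqrt m+v)=(2\pi m)^{-1/4}
 \exp\Bigl(-v^2+\frac{v^3}{3\sqrt m}+O\Bigl(\frac{1+|v|^4}m\Bigr)\Bigr).
\]
We apply this to both factors of
$\Phi=\chi_j(\sqrt j+\Delta+\zeta)/\chi_i(\sqrt i-\zeta)$. Using
\eqref{DeltaX2} and $i^{-1/2}+j^{-1/2}=\omega^{-3}(1+O(n^{-1/3}))$, we find
\begin{align*}
 (j/i)^{1/4}\,\Phi
 &=\exp\Bigl(-\Delta^2-2\Delta\zeta+\frac{(\Delta+\zeta)^3}{3\sqrt j}
 +\frac{\zeta^3}{3\sqrt i}+O\bigl(|\zeta|^4/n\bigr)\Bigr)\\
 &=\exp\bigl(z^3/3-Xz-\Delta^2+E\bigr),\qquad
 E=O\bigl(n^{-1/3}(1+|X|)|z|^4\bigr).
\end{align*}
The error $E$ is bounded on the arc, since $\frac15+\frac4{30}=\frac13$. As
$\Delta$ is real, $e^{-\Delta^2+E}=1+O(\Delta^2+|E|)$. Moreover
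$|e^{z^3/3-Xz}|=e^{1/3-X-y^2}$. Hence on the arc
\[
 (j/i)^{1/4}\,\Phi=e^{z^3/3-Xz}
 +O\bigl(n^{-1/3}(1+|X|)^2|z|^4e^{-X-y^2}\bigr).
\]
By \eqref{monotone}, on the rest of the circle $|\Phi|$ is at most its value at
the ends of the arc, which is $O(e^{-X-n^{1/15}})$. Since
$\Ai(X)=\frac1{2\pi}\int_\R e^{z^3/3-Xz}\,dy$, integration gives
\[
 B_{ij}=\omega\,(ij)^{-1/4}\Bigl(\Ai(X)
 +O\bigl(n^{-1/3}(1+|X|)^2e^{-X}\bigr)\Bigr).
\]
Finally $\omega(ij)^{-1/4}=h(1+O(n^{-1/3}))$ and $\Ai(X)=O(e^{-X})$.
\end{proof}

\subsection{The inverse of the moment matrix}

\begin{proposition}[Resolvent estimates]\label{prop:resolvent}
\begin{enumerate}
\item[\rm(a)] In both regimes, $\limsup_{n\to\infty}\|B\|<1$. The sum of the
norms of the rows of $B$ is $O(n^{1/6})$, and the same holds for the columns.
\item[\rm(b)] In regime {\rm(C)}, we have $R_{k^+k^+}=O(n^{-1/3})$ for
$k=1,2$, and
\[
 R_{\sigma\sigma'}=h\,q(s)+O(n^{-2/3}),\qquad
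 \sigma\in\{1^-,1^+\},\quad\sigma'\in\{2^-,2^+\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In regime (L) we have $r-\sqrt{n_1}-\sqrt{n_2}\ge c\sqrt n$ for large $n$. By
Lemma~\ref{lem:gauss} all entries of $B$ are $O(e^{-cn})$, and (a) follows.

Assume regime (C). Let $J_k:\R^{n_k}\to L^2(0,\infty)$ be the isometry that
maps the basis vector with index $i$ to $h_k^{-1/2}$ times the indicator of the
interval $\bigl((n_k-i-1)h_k,\,(n_k-i)h_k\bigr]$. The operator
$A_n=J_1BJ_2^*$ has a step function kernel. It equals $B_{ij}/h$ on the
rectangle with indices $(i,j)$, where $s+x+y=X+O(n^{-1/3})$. It vanishes off
these rectangles, where $x+y\ge cn^{2/3}$. Lemma~\ref{lem:airy} and the decay
of $\Ai$ and $\Ai'$ therefore give
\[
 |A_n(x,y)-\Ai(s+x+y)|\le Cn^{-1/3}(1+x+y)^{-3},\qquad x,y>0 .
\]
Taking the Hilbert-Schmidt norm, we get $\|A_n-A\|=O(n^{-1/3})$. Hence
$\|B\|=\|A_n\|\to\|A\|<1$. By Lemma~\ref{lem:airy} again, the $i$th row of $B$
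has norm at most $Ch^{1/2}(1+h_1(n_1-i))^{-5/2}$. These bounds add up to
$O(h^{-1/2})=O(n^{1/6})$. The columns are treated in the same way, which
proves (a).

For (b) let $\sigma=(1,i)$ and $\sigma'=(2,j)$ be as stated, and put
$\mathbf u=(B_{ij'})_{j'<n_2}$ and $\mathbf v=(B_{i'j})_{i'<n_1}$. By
Lemma~\ref{lem:airy} we have $B_{ij}=h\Ai(s)+O(n^{-2/3})$ and, in
$L^2(0,\infty)$,
\[
 J_2\mathbf u=\sqrt{h_1}\,\bigl(f+O(n^{-1/3})\bigr),\qquad
 J_1\mathbf v=\sqrt{h_2}\,\bigl(f+O(n^{-1/3})\bigr).
\]
The lower left block of \eqref{Ginv} is $-B^T(I-BB^T)^{-1}$. So by
\eqref{defR},
\begin{align*}
 R_{\sigma\sigma'}
 &=B_{ij}+\bigl\langle J_2\mathbf u,\,
 A_n^*(I-A_nA_n^*)^{-1}J_1\mathbf v\bigr\rangle\\
 &=h\bigl(\Ai(s)+\langle f,A(I-A^2)^{-1}f\rangle\bigr)+O(n^{-2/3}).
\end{align*}
By \eqref{TW} this is the stated formula. Finally, with $i=n_1$,
\[
 R_{1^+1^+}=-\mathbf u^T(I-B^TB)^{-1}\mathbf u=O(h_1),
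\]
and likewise $R_{2^+2^+}=O(h_2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

Let $\bphi_k=(\phi_{k,i})_{i<n_k}$ and $\bpsi_k=(\psi_{k,i})_{i<n_k}$ be
column vectors, evaluated at $x$. By \eqref{kernel} and \eqref{Ginv},
\begin{equation}\label{schur}
 K_n(x,x)=\bphi_1^T\bpsi_1
 +(\bphi_2-B^T\bphi_1)^T(I-B^TB)^{-1}(\bpsi_2-B^T\bpsi_1).
\end{equation}
The tilts cancel in $\bphi_k^T\bpsi_k=\theta^{-1}\sum_{i<n_k}H_i(\xi_k)^2$.
Since $n\theta^2=Tt(1-t)$, Wigner's law \eqref{wigner} gives
\begin{equation}\label{onegroup}
 \tfrac1n\,\bphi_k^T\bpsi_k\to\rho_k\qquad\text{uniformly on }\R .
\end{equation}
We show that the last term in \eqref{schur} is $o(n)$ to the right of a point
$x_*$ that separates the two groups. Replacing $\tau$ by $-\tau$ only
interchanges $\phi$ and $\psi$, so we may assume $\tau\ge0$.

\subsection{The separating point}

Define $x_*$ by the two equivalent equations
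\[
 \xi_1(x_*)=r\cosh\tau+\frac{n_1-n_2}{r}\,\frac{\tau}{\sinh\tau},\qquad
 \xi_2(x_*)=r\cosh\tau+\frac{n_2-n_1}{r}\,\frac{\tau}{\sinh\tau},
\]
where $\tau/\sinh\tau$ is read as $1$ when $\tau=0$. This choice ensures that
\begin{equation}\label{balance}
 n_2\tau-\eta\xi_2\le n_1\tau-\eta\xi_1\qquad\text{for }x\ge x_*,
\end{equation}
and that the reverse inequality holds for $x\le x_*$.

In both regimes $r\ge\sqrt{n_1}+\sqrt{n_2}-o(\sqrt n)$, and so
$|n_1-n_2|\le r^2$ for large $n$. From $\cosh\tau\ge(\sinh\tau)/\tau\ge1$ we
get $\cosh\tau-1\ge1-\tau/\sinh\tau\ge0$. Hence
\[
 \xi_1(x_*)\ge r+\frac{n_1-n_2}r
 =2\sqrt{n_1}+\frac{(r-\sqrt{n_1})^2-n_2}{r}\ge2\sqrt{n_1}-o(\sqrt n),
\]
and similarly $\xi_2(x_*)\ge2\sqrt{n_2}-o(\sqrt n)$. This says that
$\beta_2^*-o(1)\le x_*\le\alpha_1^*+o(1)$. Consequently
\begin{equation}\label{gap}
 \sup_{x\ge x_*}\rho_2(x)\to0,\qquad \sup_{x\le x_*}\rho_1(x)\to0 .
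\end{equation}

\subsection{The interaction term}

Let $x\ge x_*$. By Proposition~\ref{prop:resolvent}(a), the last term in
\eqref{schur} is bounded in absolute value by
\begin{equation}\label{product}
 C\,\|\bphi_2-B^T\bphi_1\|\,\|\bpsi_2-B^T\bpsi_1\| .
\end{equation}

\emph{The case $\tau>0$.} Since the $H_i$ are uniformly bounded, summing a
geometric series gives
$\|\bphi_k\|\le C\theta^{-1/2}e^{n_k\tau-\eta\xi_k}$. By \eqref{balance},
\begin{equation}\label{first}
 \|\bphi_2-B^T\bphi_1\|\le C\theta^{-1/2}e^{n_1\tau-\eta\xi_1}.
\end{equation}
For the second factor, expand $e^{-\eta\xi_1}\psi_{2,j}\in L^2(\R)$ in the
orthonormal basis $\theta^{-1/2}H_i(\xi_1)$. By Lemma~\ref{lem:moments}(b) the
coefficients are $e^{-i\tau}B_{ij}$. They decay geometrically, so the series
converges uniformly, and $\psi_{2,j}=\sum_{i\ge0}B_{ij}\psi_{1,i}$ at every
point. The $j$th entry of $\bpsi_2-B^T\bpsi_1$ is thus the tail
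$\sum_{i\ge n_1}B_{ij}\psi_{1,i}$. By Lemma~\ref{lem:moments}(c),
\begin{equation}\label{second}
 \|\bpsi_2-B^T\bpsi_1\|\le\Bigl(\sum_{i\ge n_1}\psi_{1,i}^2\Bigr)^{1/2}
 \le C\theta^{-1/2}e^{-n_1\tau+\eta\xi_1}.
\end{equation}
The exponentials in \eqref{first} and \eqref{second} cancel, and
\eqref{product} is $O(\theta^{-1})=O(\sqrt n)$.

\emph{The case $\tau=0$.} Now $\bphi_k=\bpsi_k$, and \eqref{product} is at
most $C(\|\bphi_2\|^2+\|B^T\bphi_1\|^2)$. The first term is $o(n)$ by
\eqref{onegroup} and \eqref{gap}. The entries of $\bphi_1$ are
$O(\theta^{-1/2})=O(n^{1/4})$. The bound on the rows in
Proposition~\ref{prop:resolvent}(a) then gives
$\|B^T\bphi_1\|^2=O(n^{1/2+1/3})=o(n)$.

\subsection{Completion of the proof}

In both cases $\frac1nK_n(x,x)-\rho_1(x)\to0$ uniformly for $x\ge x_*$.
Interchanging the two groups replaces $B$ by $B^T$ and leaves $x_*$ unchanged.
So the same argument gives $\frac1nK_n(x,x)-\rho_2(x)\to0$ uniformly for
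$x\le x_*$. Together with \eqref{gap}, this proves uniform convergence on
$\R$. Both $\frac1nK_n(x,x)$ and $\rho_1+\rho_2$ are probability densities, so
convergence in $L^1$ follows from Scheff\'e's lemma. \qed

\section{Proofs of Theorems \ref{thm:off} and \ref{thm:diag}}
\label{sec:recurrence}

\subsection{Exact formulas for the recurrence coefficients}

Let $\ell_\sigma$ and $\tilde\ell_\sigma$ be the leading coefficients of the
polynomials that Lemma~\ref{lem:moments}(a) attaches to $\phi_\sigma$ and
$\psi_\sigma$. The leading coefficient of $e^{\xi^2/4}H_i(\xi)$ is
$(2\pi)^{-1/4}/\sqrt{i!}$, and $d\xi_k/dx=(-1)^k/\theta$. Hence by
\eqref{basis},
\begin{equation}\label{lambda}
\begin{aligned}
 \lambda_k&:=\ell_{k^-}/\ell_{k^+}=(-1)^ke^{-\tau}\theta\sqrt{n_k}
 =(-1)^k\,t\sqrt{\frac{n_kb}{Na}},\\
 \tilde\lambda_k&:=\tilde\ell_{k^-}/\tilde\ell_{k^+}
 =(-1)^ke^{\tau}\theta\sqrt{n_k}=(-1)^k(1-t)\sqrt{\frac{n_ka}{Nb}} .
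\end{aligned}
\end{equation}

\begin{lemma}[The matrix $(c_{i,j})$]\label{lem:c}
There is an invertible diagonal matrix $D$ such that $D(c_{i,j})D^{-1}$ equals
\[
 \begin{pmatrix}
 *&-\lambda_2R_{1^+2^-}&1+R_{1^+1^+}&R_{1^+2^+}\\
 -\lambda_1R_{2^+1^-}&*&R_{2^+1^+}&1+R_{2^+2^+}\\
 \tilde\lambda_1\lambda_1(1-R_{1^-1^-})&-\tilde\lambda_1\lambda_2R_{1^-2^-}
 &*&\tilde\lambda_1R_{1^-2^+}\\
 -\tilde\lambda_2\lambda_1R_{2^-1^-}&\tilde\lambda_2\lambda_2(1-R_{2^-2^-})
 &\tilde\lambda_2R_{2^-1^+}&*
 \end{pmatrix},
\]
where the diagonal entries are not specified.
\end{lemma}

\begin{proof}
For any label $\sigma$ put
$\hat\phi_\sigma=\phi_\sigma-\sum_{\nu\in\II}R_{\sigma\nu}\phi_\nu$. On
$\II\times\II$ we have $M=G-I$. So \eqref{defR} gives
$R_{\sigma\nu}=\sum_{\nu'\in\II}M_{\sigma\nu'}(G^{-1})_{\nu'\nu}$ for
$\nu\in\II$. It follows that
$\sum_{\nu\in\II}R_{\sigma\nu}M_{\nu\sigma'}
=M_{\sigma\sigma'}-R_{\sigma\sigma'}$ for every $\sigma'$, and therefore
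\begin{equation}\label{pairing}
 \int_\R\hat\phi_\sigma\psi_{\sigma'}\,dx=
 \begin{cases}
 \delta_{\sigma\sigma'},&\sigma'\in\II,\\
 \delta_{\sigma\sigma'}+R_{\sigma\sigma'},&\sigma'\notin\II .
 \end{cases}
\end{equation}
Comparing the first line with \eqref{typeII} and \eqref{typeI}, we find
\[
 \gamma Q_k=\hat\phi_{k^+}/\ell_{k^+},\qquad
 \gamma Q_{2+k}=-2\pi\ii\,\tilde\ell_{k^-}\hat\phi_{k^-}.
\]
Now use \eqref{defc}. For $i\ne k$, the number $c_{i,k}$ is $\ell_{k^-}$ times
the coefficient of $\phi_{k^-}$ in $\gamma Q_i$. For $i\ne2+l$, the lower
moments of $Q_i$ against $w_{2,l}$ vanish, and so
\[
 c_{i,2+l}=-\frac1{2\pi\ii\,\tilde\ell_{l^+}}\int_\R\gamma Q_i\,\psi_{l^+}\,dx .
\]
This integral is given by the second line of \eqref{pairing}. The lemma
follows with
\[
 D=\diag\bigl(\ell_{1^+},\ \ell_{2^+},\ (-2\pi\ii\,\tilde\ell_{1^+})^{-1},\
 (-2\pi\ii\,\tilde\ell_{2^+})^{-1}\bigr).\qedhere
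\]
\end{proof}

\subsection{Asymptotics}

Conjugation by $D$ does not change $c_{i,j}c_{j,i}$ or
$c_{i,j}c_{j,k}/c_{i,k}$. So Lemma~\ref{lem:c} and
Proposition~\ref{prop:resolvent}(b) give
\begin{align*}
 c_{1,2}c_{2,1}&=\lambda_1\lambda_2R_{1^+2^-}R_{2^+1^-}
 &&\sim\ \lambda_1\lambda_2\,h^2q^2(s),\\
 c_{1,4}c_{4,1}&=-\tilde\lambda_2\lambda_1R_{1^+2^+}R_{2^-1^-}
 &&\sim\ -\tilde\lambda_2\lambda_1\,h^2q^2(s),\\
 c_{1,2}c_{2,3}/c_{1,3}&=-\lambda_2R_{1^+2^-}R_{2^+1^+}/(1+R_{1^+1^+})
 &&\sim\ -\lambda_2\,h^2q^2(s),\\
 c_{1,2}c_{2,4}/c_{1,4}&=-\lambda_2R_{1^+2^-}(1+R_{2^+2^+})/R_{1^+2^+}
 &&\sim\ -\lambda_2,\\
 c_{2,1}c_{1,3}/c_{2,3}&=-\lambda_1R_{2^+1^-}(1+R_{1^+1^+})/R_{2^+1^+}
 &&\sim\ -\lambda_1,\\
 c_{2,1}c_{1,4}/c_{2,4}&=-\lambda_1R_{2^+1^-}R_{1^+2^+}/(1+R_{2^+2^+})
 &&\sim\ -\lambda_1\,h^2q^2(s).
\end{align*}
Here $\sim$ means equality up to a factor $1+O(n^{-1/3})$, and we used
$q(s)\ne0$. When $T_\crit=1$ we have $S^2=ab$ and
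$n_k/N=p_k^*+O(n^{-2/3})$. By \eqref{lambda} and
$h^2=\omega^2/\sqrt{n_1n_2}$,
\[
 \lambda_k\sim(-1)^kt\sqrt{\frac{p_k^*b}a},\qquad
 \tilde\lambda_k\sim(-1)^k(1-t)\sqrt{\frac{p_k^*a}b},\qquad
 h^2\sim\frac{K^2ab}{\sqrt{p_1^*p_2^*}}\,n^{-2/3}.
\]
Substitution gives the six asymptotic formulas in Theorems~\ref{thm:off} and
\ref{thm:diag}.

\subsection{The exact identities}

The identities \eqref{rel1} follow from Lemma~\ref{lem:c}, because $R$ is
symmetric and $\tilde\lambda_k/\lambda_k=(1-t)a/(tb)$ for both values of $k$.

To prove \eqref{rel2}, fix $k$ and consider
\[
 F=Q_k'+\frac Nt(x-a_k)Q_k
 =\sum_{k'=1,2}\Bigl(P_{k,k'}'+\frac Nt(a_{k'}-a_k)P_{k,k'}\Bigr)w_{1,k'} .
\]
This function lies in $V$, and its coefficient of $x^{n_k-1}w_{1,k}$ is $n_k$.
For $0\le j<n_l$, integration by parts and \eqref{typeII} give
\[
 \int_\R F\,x^jw_{2,l}\,dx=\theta^{-2}\int_\R Q_k\,x^{j+1}w_{2,l}\,dx
 =-2\pi\ii\,\theta^{-2}c_{k,2+l}\,\delta_{j,n_l-1}.
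\]
Since $G$ is invertible, an element of $V$ is determined by these moments. By
\eqref{typeI}, therefore, $\theta^2F=c_{k,3}Q_3+c_{k,4}Q_4$. Comparing the
coefficients of $x^{n_k-1}w_{1,k}$ gives \eqref{rel2}. This completes the
proofs of Theorems~\ref{thm:off} and \ref{thm:diag}. \qed

\begin{remark}[Dependence on time]
The array $R$ does not depend on $t$. So in Lemma~\ref{lem:c} time enters only
through the factors \eqref{lambda}, already for finite $n$. This explains why
the formulas of \cite{DK} persist at the critical time, as was found in
\cite{DKZ}.
\end{remark}

\end{document}
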